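\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\title{\bf Fidelity decay for arbitrary states\\ at arbitrarily late times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove upper bounds on the quantum fidelity that hold for all initial states in an energy range and on all time scales. Suppose that a Hamiltonian $H_0$ is perturbed by $\eps V$, and that the Poisson bracket $\{V,\{V,H_0\}\}$ has no zeros at these energies. Then the mean of the fidelity over any time interval of length at least one is $O((\hbar/\eps^2)^{1/3})$. For a generic potential perturbation of the Laplacian on a compact manifold the exponent is $1/5$, and critical points of order $k$ lead to $1/(2k+3)$. All these exponents are optimal and are attained by squeezed wave packets. No assumption about classical chaos or the spectra is needed, and there is no average over states or perturbations.
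\end{abstract}

\section{Introduction}
\label{intro}
Semiclassical methods describe a quantum evolution by following classical trajectories. If these are unstable, the description is under control only up to an \textit{Ehrenfest time} of order $|\log\hbar|$ (see \cite{Non26,Tab26} for recent accounts). This restriction is felt strongly in the stability problem posed by Peres \cite{Per84}. There one evolves a normalised state $\psi$ with the propagators $\hat U_0(t)$ and $\hat U_\eps(t)$ of two Hamiltonians $\hat H_0$ and $\hat H_\eps=\hat H_0+\eps\hat V$, and asks how the \textit{quantum fidelity}, or \textit{Loschmidt echo},
\begin{equation}
 F(t)=|\langle\hat U_0(t)\psi,\hat U_\eps(t)\psi\rangle|^2
\end{equation}
behaves at large times. For chaotic systems one expects an exponential decay \cite{JalPas01,JacSilBee01}, followed by saturation at a small value. The usual derivations of this picture involve random states or perturbations, or hypotheses about the spectra; see the reviews \cite{Gor06,GarWis26}.

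Rigorous results for Gaussian wave packets were obtained by Bolte and Schwaibold \cite{BolSch06} and, independently, by Combescure and Robert \cite{ComRob07}. In \cite{BolSch06} the leading semiclassical term of $F(t)$ is estimated from above by $Ce^{-|\delta\lambda|t}$, where $\delta\lambda$ is the difference of the perturbed and the unperturbed Lyapunov exponent. The remainder is controlled for $t\ll|\log\hbar|/6\lambda$, with $\lambda$ the larger exponent. Eswarathasan and Rivi\`ere \cite{EswRiv17,Riv16} studied more general states on negatively curved surfaces. For hyperbolic surfaces, $\eps\gg\sqrt\hbar$, and states in narrow energy windows, Rivi\`ere showed that the echo is strictly less than one at times of order $|\log\eps|$. That result contains no rate of decay. He also used his logarithmic-time analysis to obtain information beyond the Ehrenfest time. Limit formulae for weak perturbations are known on Zoll manifolds \cite{MacRiv16} and flat tori \cite{RivUeb19}. We know of no earlier result showing that, in a general deterministic system, the mean fidelity of every state becomes small and stays small.

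Our aim is to prove such a result, with the optimal rate. A time average cannot be avoided, because for discrete spectra $F(t)$ is almost periodic and returns arbitrarily close to one. An average over a unit interval, however, turns out to be enough. We shall show that
\begin{equation}
\label{announce}
 \frac1{|I|}\int_I F(t)\,dt\le C\Bigl(\frac{\hbar}{\eps^2}\Bigr)^{1/(2k+3)}
\end{equation}
for all states in a fixed energy range, all $0<\eps\le1$, and all intervals $I$ with $|I|\ge1$, however long or late. Here $k=0$ if $\{V,\{V,H_0\}\}$ has no zeros, and $k=1$ for a generic potential on a compact manifold. The precise statement is Theorem~\ref{upper}, and Theorem~\ref{lower} shows that it is sharp. For fixed $\eps$ the right-hand side is then of order $\hbar^{1/3}$ or $\hbar^{1/5}$. By comparison, the bound $e^{-|\delta\lambda|t}$ stays above $\hbar^{1/6}$ throughout its range of validity.

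We never approximate the evolved states at late times. Instead we prove a short-time estimate for an arbitrary pair of states, which can be restarted at any instant. It rests on two known devices: writing a squared overlap as an amplitude for two copies of the system, as in the swap test \cite{Eke02}, and the method of positive commutators \cite{Kat68}. For a free particle on a line with a linear perturbation, the short-time estimate amounts by duality to a bound on trilinear oscillatory integrals due to Li \cite{Li13}, which builds on \cite{CLTT05}; see also \cite{Xia13,Chr20}. The exponent $1/3$ is also familiar from Fourier integral operators with two-sided folds \cite{MelTay85}. These results on oscillatory integrals are not used below.

Section~\ref{sec1} fixes the assumptions and reduces the problem to a local one. The upper bounds are derived in Section~\ref{sec2}. In Section~\ref{sec3} we construct states that attain them and solve an example exactly, and Section~\ref{sec4} contains our conclusions. Three appendices provide the symbol calculus, a commutator expansion, and the operator inequality on which the argument depends.

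\section{Localisation in phase space}
\label{sec1}
We treat two classes of systems, in any dimension $d$. In the first, $\hat H_0$ and $\hat V$ are the Weyl quantisations of smooth real functions of $z=(p,q)\in\R^{2d}$. After adding a constant we require that $H_0\ge1$, that $H_0(z)\to\infty$ as $|z|\to\infty$, and that for some $N$
\begin{equation}
 H_0(z)\le C(1+|z-z'|)^NH_0(z'),\quad |\partial^\alpha H_0|\le C_\alpha H_0,\quad
 |\partial^\alpha V|\le C_\alpha(1+|z|)^N .
\end{equation}
The operator $\hat H_\eps$ may be any self-adjoint extension of $\hat H_0+\eps\hat V$ from the Schwartz space. In the second class, $\hat H_0=-\frac{\hbar^2}2\Delta+W$ on a compact Riemannian manifold without boundary, and $W,V$ are smooth real potentials. In either class we call the system \textit{mechanical} if $H_0=\frac12|p|^2+W(q)$ and $V=V(q)$. The flow of $H_\eps=H_0+\eps V$ is denoted by $\Phi_\eps^t$, and the quantisation of a symbol $g$ by $\hat g$ or $\Op(g)$.

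Throughout, $\hbar$ is small and $0<\eps\le1$. The relevant parameter will be
\begin{equation}
 \nu=\hbar/\eps^2 .
\end{equation}
Since $F\le1$, we may assume $\nu$ to be small when proving upper bounds.

Fix a compact interval $J$ whose interior meets the range of $H_0$. Let $\Sigma=H_0^{-1}(J)$, and let $\Pi$ be the spectral projector of $\hat H_0$ to $J$. The perturbation enters through
\begin{equation}
 b=\{V,\{V,H_0\}\},\qquad \{f,g\}=\partial_pf\cdot\partial_qg-\partial_qf\cdot\partial_pg .
\end{equation}
For a mechanical system $b=|\nabla V|^2$ is the square of the perturbing force. We consider three alternative conditions.
\begin{itemize}
\item[(A)] The function $b$ has no zeros on $\Sigma$. In this case we put $k=0$.
\item[(B)] The system is mechanical, and $V$ has critical points in the region $\{W\le\max J\}$. Each such point $q_c$ satisfies $W(q_c)<\min J$ and has an integer order $k_c\ge1$, in the sense that $|\nabla V(q)|$ is comparable to $\mathrm{dist}(q,q_c)^{k_c}$ near $q_c$. In this case $k$ is the largest order.
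\item[(C)] For every $z\in\Sigma$ the set $\{t:b(\Phi_0^tz)=0\}$ has measure zero.
\end{itemize}
Condition (A) holds for every mechanical system on $\R^d$ that is perturbed by a homogeneous field. Condition (B) holds with $k=1$ on every compact manifold if $W=0$, $J\subset(0,\infty)$, and $V$ is a Morse function. For a real-analytic mechanical system, (C) says that no trajectory in $\Sigma$ is left unchanged by the perturbation.

Let $\tau=\nu^{1/(2k+3)}$. Suppose that every point of $\Sigma$ has a neighbourhood with the following property: for each real $\chi\in C_c^\infty$ supported there, one can find $\delta,C>0$ such that
\begin{equation}
\label{local}
 \int_0^\delta|\langle\hat U_0(t)\hat\chi\phi,\hat U_\eps(t)\psi\rangle|^2\,dt
 \le C\tau\,\|\phi\|^2\|\psi\|^2\qquad\text{for all }\phi,\psi .
\end{equation}
Choose finitely many such functions $\chi_i$ whose sum is one near $\Sigma$. The semiclassical functional calculus (\cite[Ch.~8]{DimSjo99}, \cite[Ch.~14]{Zwo12}) gives $\Pi=\sum_i\hat\chi_i\Pi+O(\hbar)$. We apply (\ref{local}) to the states $\Pi\hat U_0(t_0)\psi$ and $\hat U_\eps(t_0)\psi$, with $\|\psi\|=1$ and arbitrary $t_0$. Since $\Pi$ commutes with $\hat U_0$, this yields
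\begin{equation}
 \int_{t_0}^{t_0+\delta}|\langle\hat U_0(t)\Pi\psi,\hat U_\eps(t)\psi\rangle|^2\,dt\le C\tau .
\end{equation}
Covering $I$ by intervals of length $\delta$, we obtain
\begin{equation}
\label{global}
 \frac1{|I|}\int_IF(t)\,dt\le C\tau+2\|(1-\Pi)\psi\|^2,\qquad|I|\ge1 .
\end{equation}

It therefore remains to prove (\ref{local}). Up to an error $O(\hbar^\infty)$, its left-hand side depends only on the symbols near $\supp\chi$ when $\delta$ is small, see (\ref{locality}). We may thus work on $\R^d$ and take $H_0$ and $V$ to be real symbols in the class $S_1$ of functions that are bounded with all their derivatives. They may depend on $\hbar$, as happens in the charts of a manifold. In this \textit{local model} all operators are bounded.

\section{Fidelity decay at all times}
\label{sec2}
We normalise $\phi$ and $\psi$ and write
\begin{equation}
 f(t)=\langle\hat U_0(t)\hat\chi\phi,\hat U_\eps(t)\psi\rangle .
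\end{equation}
Regular points, at which $b\ne0$, and zeros of $b$ contribute differently to the integral of $|f|^2$. We discuss them in turn.

\subsection{Contribution of regular points}
\label{sec2a}
In this subsection $H_0,V,\chi\in S_1$ are real, $|b|\ge\beta>0$ on $\supp\chi$, and $\tau=\nu^{1/3}$. We shall prove (\ref{local}) with constants that depend only on $d$, on $\beta$, and on the bounds for the three symbols and their derivatives.

We first divide phase space into cells of size $\rho\eps$. The small constant $\rho$ will be fixed below, and we take $\delta=\rho$. Let $\theta\in C_c^\infty(\R^{2d})$ be real with $\sum_{n\in\mathbb Z^{2d}}\theta(\cdot-n)=1$, put $z_n=\rho\eps n$, and define
\begin{equation}
 \alpha_n(z)=\chi(z)\,\theta\Bigl(\frac{z-z_n}{\rho\eps}\Bigr),\quad
 \eta_n(z)=\eta\Bigl(\frac{z-z_n}{\rho\eps}\Bigr),\quad
 \gamma_{n,t}(z)=\gamma\Bigl(\frac{z-\Phi_0^tz_n}{\rho\eps}\Bigr).
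\end{equation}
Only indices with $\alpha_n\ne0$ are retained. Gronwall's inequality gives $|\Phi_0^tz-\Phi_\eps^tz'|\le C(|z-z'|+\eps|t|)$ for $|t|\le1$. We can therefore choose $\eta,\gamma\in C_c^\infty(\R^{2d};[0,1])$, independently of $\rho$, such that for $0\le t\le\rho$
\begin{equation}
\label{nested}
\begin{split}
 \eta_n\circ\Phi_\eps^{-t}&=1\quad\text{on }\supp(\alpha_n\circ\Phi_0^{-t}),\\
 \gamma_{n,t}&=1\quad\text{on }\supp(\eta_n\circ\Phi_0^{-t})\cup\supp(\eta_n\circ\Phi_\eps^{-t}).
\end{split}
\end{equation}
These cutoffs form localised families in the class $S_\eps$ of Appendix~\ref{appa}, whose expansion parameter is $\nu$. From (\ref{nested}), (\ref{product}) and (\ref{family}) we find
\begin{equation}
 \Op(\chi\circ\Phi_0^{-t})=\sum_n\Op(\alpha_n\circ\Phi_0^{-t})\Op(\eta_n^2\circ\Phi_\eps^{-t})+O(\nu).
\end{equation}
By (\ref{egorov}), $f(t)$ equals the matrix element of this operator between $\hat U_0(t)\phi$ and $\hat U_\eps(t)\psi$, up to $O(\nu)$. We use (\ref{egorov}) again to move the first factor through $\hat U_0(t)$ and the second through $\hat U_\eps(t)$. Then we replace $\hat\alpha_n$ by $\hat\eta_n\hat\alpha_n$, and $\Op(\eta_n^2)$ by $\hat\eta_n^2$. According to (\ref{family}), each step produces error vectors whose norms are $O(\nu)$ in $\ell^2$ with respect to $n$. The Cauchy--Schwarz inequality hence gives
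\begin{equation}
\label{cells}
 f(t)=\sum_n\langle\hat U_0(t)\hat\eta_n\phi_n,\hat U_\eps(t)\hat\eta_n\psi_n\rangle+O(\nu),
 \qquad\sum_n\|\phi_n\|\,\|\psi_n\|\le C,
\end{equation}
where $\phi_n=\hat\alpha_n\phi$ and $\psi_n=\hat\eta_n\psi$.

Now fix a cell $n$ and two unit vectors $\phi',\psi'$, and put $x(t)=\hat U_0(t)\hat\eta_n\phi'$ and $y(t)=\hat U_\eps(t)\hat\eta_n\psi'$. With the rescaled time $s=t/\tau$, the squared overlap becomes an amplitude for two copies of the system,
\begin{equation}
\label{swap}
 |\langle x(t),y(t)\rangle|^2=\langle u_1(s),u_2(s)\rangle,\qquad u_1=x\otimes y,\quad u_2=y\otimes x .
\end{equation}
Here $u_j(s)=e^{-isK_j}u_j(0)$, with
\begin{equation}
 K_1=\frac\tau\hbar(\hat H_0\otimes1+1\otimes\hat H_\eps),\qquad
 K_2=\frac\tau\hbar(\hat H_\eps\otimes1+1\otimes\hat H_0).
\end{equation}
The advantage of (\ref{swap}) is that an amplitude can be integrated by parts in time. Appendix~\ref{appc} does this under the commutator conditions (\ref{hyp1}) and (\ref{hyp2}), which we now verify.

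The operators
\begin{equation}
 \hat V_1=\frac i\hbar[\hat H_0,\hat V],\qquad\hat V_2=\frac i\hbar[\hat H_0,\hat V_1],\qquad
 \hat B=-\frac i\hbar[\hat V,\hat V_1]
\end{equation}
have real symbols $V_1,V_2,B\in S_1$, and $B=b+O(\hbar)$. We abbreviate $X^-=X\otimes1-1\otimes X$. Since $\hbar=\eps^2\tau^3$, one has the exact identities
\begin{equation}
\label{LPQ}
\begin{aligned}
 L&=K_2-K_1=\frac{\hat V^-}{\eps\tau^2},&\qquad P&=i[K_j,L]=\frac{\hat V_1^-}{\eps\tau},\\
 Q_1&=i[K_1,P]=\frac{\hat V_2^-}\eps+1\otimes\hat B,&\qquad
 Q_2&=i[K_2,P]=\frac{\hat V_2^-}\eps-\hat B\otimes1 ,
\end{aligned}
\end{equation}
and $i[L,P]=-\hat B\otimes1-1\otimes\hat B$. The commutator of two operators with symbols in $S_1$ is $O(\hbar)$. Therefore
\begin{equation}
\label{comms}
 [L,P]=O(1),\quad[L,[L,P]]=O(\eps\tau),\quad[P,[L,P]]=O(\eps\tau^2),\quad[P,Q_j]=O(\tau^2),
\end{equation}
which includes (\ref{hyp1}).

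Condition (\ref{hyp2}) requires that $Q_j$ act on $u_j$ like a definite operator. The cells were introduced for this purpose: within one cell, the term $\hat V_2^-/\eps$ is smaller than the term containing $\hat B$. To make this precise, let
\begin{equation}
\begin{aligned}
 g_t&=\eps^{-1}\gamma_{n,t}\,\bigl(V_2-V_2(\Phi_0^tz_n)\bigr),&\qquad
 B_t&=B(z_n)+\gamma_{n,t}\,\bigl(B-B(z_n)\bigr),\\
 \tilde Q_1&=\hat g_t^-+1\otimes\hat B_t,&\qquad\tilde Q_2&=\hat g_t^--\hat B_t\otimes1 .
\end{aligned}
\end{equation}
The symbols $g_t$ and $B_t$ lie in $S_\eps$, so that (\ref{bracket}) gives $[P,\tilde Q_j]=O(\hbar/\eps^2\tau)=O(\tau^2)$. For $0\le t\le\rho$ we have $|g_t|+|B_t-B(z_n)|\le C\rho$, with $C$ independent of $\rho$. By (\ref{norm}),
\begin{equation}
 \|\tilde Q_1-B(z_n)\|+\|\tilde Q_2+B(z_n)\|\le C\rho+C_\rho\sqrt\nu .
\end{equation}
We choose first $\rho$ and then $\nu$ so small that the right-hand side is at most $\beta/4$, and that $|B(z_n)|\ge\beta/2$. Then each $\tilde Q_j$ is uniformly bounded and definite, with a sign independent of $t$.

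Constants cancel in $X^-$. The differences $Q_j-\tilde Q_j$ are therefore sums of operators $\pm\hat e$ acting on one tensor factor, where $e$ is one of the symbols
\begin{equation}
 \eps^{-1}(1-\gamma_{n,t})\bigl(V_2-V_2(\Phi_0^tz_n)\bigr),\qquad(1-\gamma_{n,t})\bigl(B-B(z_n)\bigr).
\end{equation}
In both cases $\eps\nabla e\in S_\eps$ and $\|\hat e\|=O(1/\eps)$. Moreover, by (\ref{nested}), $e$ vanishes on the supports of the transported cutoffs $\eta_n\circ\Phi^{-t}$. For either of the two dynamics, (\ref{egorov}) and (\ref{product}) thus give
\begin{equation}
 \hat e\,\hat U(t)\hat\eta_n=\hat e\,\Op(\eta_n\circ\Phi^{-t})\,\hat U(t)+O(\eps^{-1}\hbar^2\eps^{-3})=O(\nu).
\end{equation}
Hence $\|(Q_j-\tilde Q_j)u_j\|=O(\tau^3)$, which completes the verification of (\ref{hyp2}).

The inequality (\ref{overlap}) and the identity (\ref{swap}) now show that, uniformly in $n$,
\begin{equation}
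 \int_0^\rho|\langle x(t),y(t)\rangle|^2\,dt=\tau\int_0^{\rho/\tau}\langle u_1(s),u_2(s)\rangle\,ds\le C\tau .
\end{equation}
Applying the triangle inequality in $L^2(0,\rho)$ to (\ref{cells}), we conclude that
\begin{equation}
\label{regular}
 \int_0^\rho|f(t)|^2\,dt\le C\nu^{1/3}.
\end{equation}
This proves (\ref{local}) near every regular point.

\subsection{Contribution of critical points}
\label{sec2b}
Assume (B), and let $z_0=(p_0,0)\in\Sigma$ lie above a critical point $q=0$ of $V$. Since $\nu^{1/(2k+3)}$ increases with $k$, we may here let $k$ denote the order of this point, and put $\tau=\nu^{1/(2k+3)}$. We may also take $V(0)=0$, which only changes the phase of $f$.

Because $W(0)<\min J$, the velocity at $z_0$ is non-zero, and we choose coordinates in which $\dot q_1>0$ there. Fix $r_0\le1$ so small that on the set $|p-p_0|<2r_0$, $|q|<10r_0$ the local model agrees with the given system, $\dot q_1\ge c>0$, and $|\nabla V|$ is comparable to $|q|^k$. Then choose $\supp\chi$ and $\delta$ so small that the trajectories $(p_t(z),q_t(z))=\Phi_0^tz$ starting in $\supp\chi$ satisfy $|p_t-p_0|\le r_0$ and $|q_t|\le r_0$ for $0\le t\le\delta$.

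Consider first a shell $|q|\approx r$, with $\tau\le r\le r_0$. The substitution $q=rq'$, $t=rt'$ leads to a unitarily equivalent problem with Hamiltonian $H_0(p,rq')$ and
\begin{equation}
 \hbar'=\frac\hbar r,\qquad\eps'=\eps r^{k+1},\qquad V_r(q')=\frac{V(rq')}{r^{k+1}},\qquad
 \nu'=\frac{\hbar'}{\eps'^2}=\Bigl(\frac\tau r\Bigr)^{2k+3}.
\end{equation}
Fix a real cutoff $\zeta(p,q')$ that is supported in $|p-p_0|<2r_0$, $\frac12<|q'|<6$, and equals one for $|p-p_0|\le r_0$, $1\le|q'|\le5$. By (\ref{locality}) we may multiply $V_r$ by a cutoff that equals one for $|q'|\le8$ and vanishes for $|q'|\ge9$. Since $V$ vanishes to order $k+1$, the rescaled symbols are then bounded in $S_1$, uniformly in $r$. Their double bracket $|\nabla V_r|^2$ is uniformly bounded below on $\supp\zeta$. Thus (\ref{regular}) applies. With $\zeta_r(p,q)=\zeta(p,q/r)$ it states that, for some $\mu>0$ independent of $r$,
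\begin{equation}
\label{shell}
 \int_0^{\mu r}|\langle\hat U_0(t)\hat\zeta_r\phi',\hat U_\eps(t)\psi'\rangle|^2\,dt
 \le C\tau\Bigl(\frac\tau r\Bigr)^{2k/3}\|\phi'\|^2\|\psi'\|^2 .
\end{equation}
We decrease $\mu$ so that $\mu\sup|\nabla H_0|\le1$.

To add up the shells, let $r_l=2^{-l}r_0$ for $0\le l\le m$, where $r_m\ge\tau>r_m/2$. Let $t_{lj}=j\mu r_l$, and denote by $[t]_l$ the largest $t_{lj}\le t$. Choose a real $\omega\in C_c^\infty(\R^d)$ with $\omega=1$ for $|q|\le1$ and $\omega=0$ for $|q|\ge2$, and put $\omega_{l,t}(z)=\omega(q_{[t]_l}(z)/r_l)$. For $0\le t\le\delta$ we have $\omega_{0,t}=1$ on $\supp\chi$, and hence
\begin{equation}
\label{telescope}
 \chi=\sum_{l=1}^m\chi\,(\omega_{l-1,t}-\omega_{l,t})+\chi\,\omega_{m,t} .
\end{equation}
Correspondingly $f=\sum_lf_l+f_*$.

For $t_{lj}\le t<t_{l,j+1}$, the $l$-th term of (\ref{telescope}) is a fixed symbol $\chi_{lj}\in S_{r_l}$. The positions at the times $[t]_{l-1}$ and $[t]_l$ differ by at most $r_l$, so that $r_l\le|q_{t_{lj}}|\le5r_l$ on $\supp\chi_{lj}$. This has two consequences. First, by (\ref{egorov}) and (\ref{product}),
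\begin{equation}
\label{inshell}
 (1-\hat\zeta_{r_l})\,\hat U_0(t_{lj})\hat\chi_{lj}=O(\hbar/r_l^2).
\end{equation}
Second, since $\dot q_1\ge c$, for given $l$ each point lies in a bounded number of the sets $\supp\chi_{lj}$. The sum $\sum_j\chi_{lj}^2$ is therefore bounded in $S_{r_l}$. As it has $O(1/r_l)$ terms and $\hbar\le\tau^5\le r_l^5$, we get
\begin{equation}
\label{passage}
 \sum_j\|\hat\chi_{lj}\phi\|^2=\Bigl\langle\phi,\Op\Bigl(\sum_j\chi_{lj}^2\Bigr)\phi\Bigr\rangle+O(\hbar/r_l^3)\le C .
\end{equation}
We apply (\ref{shell}) with $\phi'=\hat U_0(t_{lj})\hat\chi_{lj}\phi$ and $\psi'=\hat U_\eps(t_{lj})\psi$, and sum over $j$. Together with (\ref{inshell}) and (\ref{passage}) this gives
\begin{equation}
\label{fl}
 \|f_l\|_{L^2(0,\delta)}\le C\sqrt\tau\,(\tau/r_l)^{k/3}+C\hbar/r_l^2 .
\end{equation}
The last term of (\ref{telescope}) is supported where $|q_{[t]_m}|\le2r_m$, so the argument for (\ref{passage}) applies to it as well. Hence
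\begin{equation}
 \|f_*\|_{L^2(0,\delta)}^2\le\int_0^\delta\|\Op(\chi\omega_{m,t})\phi\|^2\,dt\le C\mu r_m\le C\tau .
\end{equation}
Since $k\ge1$, the bounds (\ref{fl}) form geometric series whose sum is $O(\sqrt\tau)$. This proves (\ref{local}) near $z_0$.

A simpler splitting suffices under condition (C). We return to the global system and let $G(t)=|\langle\hat U_0(t)\Pi\psi,\hat U_\eps(t)\psi\rangle|^2$. Given $\beta>0$, choose $\chi_1,\chi_2\in C_c^\infty$ with values in $[0,1]$ and $\chi_1+\chi_2=1$ near $\Sigma$. We arrange that $b\ne0$ on $\supp\chi_1$, whereas $|b|\le\beta$ and $\mathrm{dist}(H_0,J)\le\beta$ on $\supp\chi_2$. By (\ref{regular}) there is $\delta\in(0,1)$, depending on $\beta$, such that for all $s$
\begin{equation}
 \frac1\delta\int_0^\delta G(s+t)\,dt\le C_\beta\,\nu^{1/3}+2\|\hat\chi_2\hat U_0(s)\Pi\psi\|^2 .
\end{equation}
We integrate over $|s-t_0|\le1$ and apply Egorov's theorem for the bounded times $s-t_0$. As $\nu\to0$ we obtain, uniformly in $\psi$ and $t_0$,
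\begin{equation}
 \int_{t_0}^{t_0+1}G(t)\,dt\le C\sup_z\int_{-1}^1\chi_2(\Phi_0^sz)^2\,ds+o(1),
\end{equation}
with $C$ independent of $\beta$. The supremum tends to zero as $\beta\to0$. Otherwise maximising points would accumulate at some $z\in\Sigma$, and by Fatou's lemma $b(\Phi_0^sz)$ would vanish on a set of positive measure, contrary to (C).

In view of (\ref{global}), the results of this section can be collected as follows.

\begin{theorem}
\label{upper}
Let the system belong to one of the classes of Section~\ref{sec1}, and assume (A) or (B). There is a constant $C$, depending only on $H_0$, $V$ and $J$, such that
\begin{equation}
\label{main}
 \frac1{|I|}\int_IF(t)\,dt\le C\Bigl(\frac\hbar{\eps^2}\Bigr)^{1/(2k+3)}+2\|(1-\Pi)\psi\|^2
\end{equation}
for all small $\hbar$, all $0<\eps\le1$, all normalised states $\psi$, and all intervals with $|I|\ge1$. Under (C) the same holds with the first term replaced by a function of $\hbar/\eps^2$ that tends to zero as $\hbar/\eps^2\to0$.
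\end{theorem}

A wave packet of the type used in \cite{BolSch06}, with any Schwartz profile and centred at a point of energy $E$, satisfies $\|(\hat H_0-E)\psi\|=O(\sqrt\hbar)$. If $E$ lies in the interior of $J$, the last term of (\ref{main}) is then $O(\hbar)$ and can be absorbed in the first. For these wave packets, and for all states $\psi=\Pi\psi$, Chebyshev's inequality also limits the revivals. In every unit interval, the times with $F(t)\ge a$ have measure at most $Ca^{-1}(\hbar/\eps^2)^{1/(2k+3)}$.

\section{Squeezed wave packets}
\label{sec3}
To see that (\ref{main}) cannot be improved, we look for states whose fidelity survives as long as possible. We work in a local model near a point $z_0$ whose energy lies in the interior of $J$. Duhamel's formula gives the following speed limit (a refined version appears in \cite{IliLyc18}):
\begin{equation}
 \sqrt{F(t)}\ge1-\frac\eps\hbar\int_0^t\bigl\|\bigl(\hat V-V(\Phi_0^sz_0)\bigr)\hat U_0(s)\phi\bigr\|\,ds ,
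\end{equation}
where $\phi$ is the initial state. Let $\phi$ be a Gaussian centred at $z_0$, so that its Wigner function defines a probability measure $w$. Put $v_s=V\circ\Phi_0^s-V(\Phi_0^sz_0)$. By (\ref{egorov}) and $\hat v_s^2=\Op(v_s^2)+O(\hbar^2)$, we have for $0\le t\le1$
\begin{equation}
\label{speed}
 \sqrt{F(t)}\ge1-\frac\eps\hbar\int_0^t\bigl(\|v_s\|_{L^2(w)}+C\hbar\bigr)\,ds .
\end{equation}

Under (A) we use linear symplectic coordinates in which $\partial_pV(z_0)=0$. Under (B) we take $z_0$ above a critical point of order $k$, so that $\nabla V(q_s)=O(s^k)$, while $\partial q_s/\partial p=O(s)$. In both cases
\begin{equation}
 v_s(z_0)=0,\qquad\partial_qv_s(z_0)=O(s^k),\qquad\partial_pv_s(z_0)=O(s^{k+1}).
\end{equation}
Let $\nu\le1$ and $\tau=\nu^{1/(2k+3)}$. We give each position and each momentum coordinate the standard deviation
\begin{equation}
\label{widths}
 \sigma_q=\eps\tau^{k+2}/\sqrt2,\qquad\sigma_p=\eps\tau^{k+1}/\sqrt2 ,
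\end{equation}
respectively. This is possible since $\sigma_q\sigma_p=\hbar/2$. For $s\le\tau$, Taylor's formula yields
\begin{equation}
 \|v_s\|_{L^2(w)}\le C(\tau^k\sigma_q+\tau^{k+1}\sigma_p+\sigma_p^2)\le C\eps\tau^{2k+2}=\frac{C\hbar}{\eps\tau}.
\end{equation}
Thus (\ref{speed}) gives $\sqrt{F(t)}\ge1-Ct/\tau$ for $0\le t\le\tau$.

Both widths are at most $\hbar^{1/3}$. If $\chi$ is a cutoff equal to one near $z_0$, we therefore have $\hat\chi\phi=\phi+o(1)$ and $(\hat H_0-H_0(z_0))\hat\chi\phi=o(1)$ as $\hbar\to0$. Consequently $\psi=\Pi\hat\chi\phi/\|\Pi\hat\chi\phi\|$ differs from $\hat\chi\phi$ by $o(1)$. By (\ref{locality}) its short-time fidelity in the given system agrees with that of $\phi$ in the model up to $o(1)$. This proves the converse of Theorem~\ref{upper}.

\begin{theorem}
\label{lower}
Assume (A) or (B), let $\hbar$ be small, and let $\sqrt\hbar\le\eps\le1$. There is a normalised state $\psi=\Pi\psi$ with $F(t)\ge1/2$ for $0\le t\le c(\hbar/\eps^2)^{1/(2k+3)}$, where $c\in(0,1)$ is independent of $\hbar$ and $\eps$. Hence
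\begin{equation}
 \frac c2\Bigl(\frac\hbar{\eps^2}\Bigr)^{1/(2k+3)}
 \le\sup_{\substack{\psi=\Pi\psi\\ \|\psi\|=1}}\ \sup_{t_0\in\R}\int_{t_0}^{t_0+1}F(t)\,dt
 \le C\Bigl(\frac\hbar{\eps^2}\Bigr)^{1/(2k+3)} .
\end{equation}
\end{theorem}

The same argument with $\sigma_q=\sigma_p=\sqrt{\hbar/2}$ shows which hypotheses are needed. In any system it gives $\sqrt{F(t)}\ge1-Ct\eps/\sqrt\hbar$, so that uniform decay on unit intervals requires $\eps\gg\sqrt\hbar$. If $dV$ vanishes along the trajectory through $z_0$, then $\|v_s\|_{L^2(w)}=O(\hbar)$ and $\sqrt{F(t)}\ge1-C\eps t$. In that case there is no uniform decay for any $\eps$. For real-analytic mechanical systems, condition (C) is therefore also necessary, apart from trajectories with energy at an endpoint of $J$.

Finally, the exponent $1/3$ is optimal even for infinite time averages. Let $d=1$, $H_0=\frac12(p^2+q^2)$ and $V=q$, so that $b=1$. In the interaction picture the perturbation is $\hat q\cos t+\hat p\sin t$. Up to a phase, therefore,
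\begin{equation}
 \hat U_0(t)^{-1}\hat U_\eps(t)=\exp\Bigl[-\frac{i\eps}\hbar\bigl(\hat q\sin t+\hat p\,(1-\cos t)\bigr)\Bigr].
\end{equation}
The fidelity of every state is $2\pi$-periodic, so the state of Theorem~\ref{lower} has a long-time mean of order $\tau=(\hbar/\eps^2)^{1/3}$. For the Gaussian (\ref{widths}) with $k=0$ one finds exactly
\begin{equation}
 F(t)=\exp\Bigl[-\frac{\sin^2t}{2\tau^2}-\frac{(1-\cos t)^2}{2\tau^4}\Bigr],
\end{equation}
whose mean is asymptotic to $\frac\tau{2\pi}\int_\R e^{-s^2/2-s^4/8}\,ds$ as $\tau\to0$.

\section{Conclusions}
\label{sec4}
Under (A) or (B), the fidelity is governed by the time scale $\tau=(\hbar/\eps^2)^{1/(2k+3)}$. A suitably squeezed wave packet keeps its fidelity for a time of this order. No state in the energy range accumulates more than a constant multiple of $\tau$ in any unit interval, whether before or after the Ehrenfest time. In particular, the saturation value of the echo is $O(\tau)$, whatever resonances the two spectra may have.

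The cause of this decay is that the perturbation does not commute with its own time derivative, and the function $b$ measures this failure to commute. Lyapunov exponents play no role, so the bounds apply equally to chaotic, mixed and integrable systems.

Our estimates concern time averages. For Gaussian states before the Ehrenfest time, the formulae of \cite{BolSch06,ComRob07} give pointwise information that they do not contain. For chaotic systems one also expects a much lower saturation value, and a decay over long times for $\eps\ll\sqrt\hbar$. The oscillator of Section~\ref{sec3} shows that such statements need further assumptions on the dynamics.

\appendix
\section*{Appendices}
\section{Symbol calculus}
\label{appa}
We state the standard facts that we use; see \cite[Chs.~4, 5, 11, 14]{Zwo12}. For $\sqrt\hbar\le r\le1$, let $S_r$ be the class of symbols with $|\partial^\alpha g|\le C_\alpha r^{-|\alpha|}$, uniformly in all parameters. The dilation $z=rz'$ turns it into $S_1$, with Planck's constant $\hbar/r^2$. Hence, for $g\in S_r$,
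\begin{equation}
\label{norm}
 \|\hat g\|\le C_d\sup|g|+O(\sqrt\hbar/r).
\end{equation}
In the expansion of the symbol of $\hat f\hat g$, the remainder after the terms of order less than $N$ is $\hbar^N$ times a sum of bilinear expressions in the $N$-th derivatives of $f$ and of $g$. These expressions are uniformly continuous maps $S_r\times S_r\to S_r$, and they respect weights $(1+|z-y|/r)^{-M}$. The terms of even order cancel in a commutator. For $g\in S_r$ this gives
\begin{align}
 \hat f\hat g&=\Op(fg)+\frac\hbar{r^2}\Op(S_r)&&\text{if }r\nabla f\in S_r,\label{product}\\
 \frac i\hbar[\hat f,\hat g]&=\Op(\{f,g\})+\frac{\hbar^2}{r^3}\Op(S_r)&&\text{if }f\in S_1 .\label{bracket}
\end{align}
In the second case $[\hat f,\hat g]=O(\hbar/r)$. The flow $\Phi^t$ of a real $H\in S_1$ preserves $S_r$ for bounded times. Differentiating $\hat U(t-s)\Op(g\circ\Phi^{-s})\hat U(s)$ and using (\ref{bracket}), one obtains Egorov's theorem in the form
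\begin{equation}
\label{egorov}
 \Op(g\circ\Phi^{-t})\hat U(t)-\hat U(t)\hat g=\frac{\hbar^2}{r^3}\int_0^t\hat U(t-s)\,\hat e_s\,\hat U(s)\,ds,\qquad e_s\in S_r .
\end{equation}

We call $(g_n)$ a \textit{localised family} in $S_r$ if $|\partial^\alpha g_n|\le C_{\alpha M}r^{-|\alpha|}(1+|z-y_n|/r)^{-M}$ for all $\alpha,M$, where the points $y_n$ have mutual distances at least $cr$. If $g$ runs through such a family, so do the remainders in (\ref{product})--(\ref{egorov}) and the symbols of $\hat g_n^*\hat g_n$. All partial sums of a localised family are bounded in $S_r$. Therefore
\begin{equation}
\label{family}
 \Bigl\|\sum_n\hat g_n\Bigr\|\le C,\qquad\sum_n\|\hat g_n\psi\|^2\le C\|\psi\|^2 .
\end{equation}

Finally, suppose that the full Weyl symbols of $\hat H_0$ and $\hat H_\eps$ agree on an open set $\Omega$ with real symbols $H_0',H_\eps'\in S_1$. On a manifold this refers to a chart, with wave functions regarded as half-densities. For $\chi\in C_c^\infty(\Omega)$ there is then $\delta>0$ such that
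\begin{equation}
\label{locality}
 \hat U_\eps(-t)\hat U_0(t)\hat\chi=\hat U'_\eps(-t)\hat U'_0(t)\hat\chi+O(\hbar^\infty),\qquad|t|\le\delta .
\end{equation}
To see this, let $\kappa\in C_c^\infty(\Omega)$ equal one near $\supp\chi$. By Egorov's theorem to all orders, $\hat U_0'(s)\hat\chi$ is microlocalised in the interior of $\{\kappa=1\}$ for small $s$. The range of $\hat\kappa$ lies in the domains of both Hamiltonians, and
\begin{equation}
 \frac d{ds}\,\hat U_0(-s)\hat\kappa\hat U_0'(s)\hat\chi
 =\frac i\hbar\,\hat U_0(-s)(\hat H_0\hat\kappa-\hat\kappa\hat H_0')\hat U_0'(s)\hat\chi=O(\hbar^\infty).
\end{equation}
Hence $\hat U_0(t)\hat\chi=\hat U_0'(t)\hat\chi+O(\hbar^\infty)$. Repeating this for $\hat H_\eps$, with $\hat U_0'(t)\hat\chi$ in place of $\hat\chi$, gives (\ref{locality}).

\section{Commutator expansion}
\label{appb}
The following expansion is well known (see, e.g., \cite{DerGer97}). Let $X$ and $Y$ be bounded, with $X$ self-adjoint, and put $Y_0=Y$, $Y_{n+1}=[Y_n,X]$. If $g^{(N)}(x)=\int e^{iax}m(a)\,da$ with $m\in L^1(\R)$, then
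\begin{equation}
\label{expansion}
 \Bigl\|[Y,g(X)]-\sum_{n=1}^{N-1}\frac{g^{(n)}(X)}{n!}\,Y_n\Bigr\|\le\frac{\|m\|_{L^1}}{N!}\,\|Y_N\| .
\end{equation}
Indeed, for $g(x)=e^{iax}$, Taylor's formula for $e^{-iaX}Ye^{iaX}$ bounds the left-hand side by $|a|^N\|Y_N\|/N!$. The expression inside the norm is linear in $g$ and vanishes on polynomials of degree less than $N$. Up to such a polynomial,
\begin{equation}
 g(x)=\int\Bigl(e^{iax}-\sum_{n<N}\frac{(iax)^n}{n!}\Bigr)\frac{m(a)}{(ia)^N}\,da ,
\end{equation}
and (\ref{expansion}) follows. The hypothesis holds whenever $g^{(N)}$ and its first two derivatives are integrable.

\section{Overlap of two evolutions}
\label{appc}
Let $K_1,K_2$ be bounded self-adjoint operators on a Hilbert space, and put
\begin{equation}
 L=K_2-K_1,\qquad P=i[K_1,L]=i[K_2,L],\qquad Q_j=i[K_j,P].
\end{equation}
Let $A\ge1$, $0<\tau\le1$ and $0<T\le1/\tau$, and let $u_j(s)=e^{-isK_j}u_j(0)$ with $\|u_j\|\le A$. Suppose that
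\begin{equation}
\label{hyp1}
 \|[L,P]\|+\|[P,[L,P]]\|\le A,\qquad\|[L,[L,P]]\|\le A\tau .
\end{equation}
Suppose also that for $0\le s\le T$ there are self-adjoint operators $\tilde Q_j(s)$ with
\begin{equation}
\label{hyp2}
 A^{-1}\le\pm\tilde Q_j\le A,\qquad
 \|(Q_j-\tilde Q_j)u_j\|+\|[P,Q_j]\|+\|[P,\tilde Q_j]\|\le A\tau ,
\end{equation}
where the sign may depend on $j$ but not on $s$. Then
\begin{equation}
\label{overlap}
 \Bigl|\int_0^T\langle u_1(s),u_2(s)\rangle\,ds\Bigr|\le C ,
\end{equation}
with a constant that depends only on $A$.

One may think of $P$ and $Q_j$ as the velocity and the acceleration of $L$. The proof shows that $P$ and $L$ are small only for a bounded time, and then integrates by parts. All $O$-terms below are bounded in norm by constants depending only on $A$. Terms $O(\tau)$ have bounded integrals over $[0,T]$.

We fix $j$, drop it from the notation, and write $DX=i[K,X]$ and $\Lambda=(1+P^2)^{1/2}$. Since $\frac d{ds}\langle u,Xu\rangle=\langle u,DX\,u\rangle$, the integral of $\langle u,DX\,u\rangle$ is $O(\|X\|)$. For $g=\arctan$ and for $g(x)=\sigma(x)=x(1+x^2)^{-1/2}$, the expansion (\ref{expansion}) with $N=2$ and (\ref{hyp2}) give
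\begin{equation}
\label{DgP}
 Dg(P)\,u=g'(P)\tilde Qu+O(\tau).
\end{equation}
With $N=1$ the expansion gives $[\Lambda^{-1},\tilde Q]=O(\tau)$. Hence
\begin{equation}
 \langle u,D\arctan(P)\,u\rangle=\langle\Lambda^{-1}u,\tilde Q\Lambda^{-1}u\rangle+O(\tau).
\end{equation}
As $\tilde Q$ is definite, integration yields
\begin{equation}
\label{smooth1}
 \int_0^T\|\Lambda^{-1}u\|^2\,ds\le C .
\end{equation}

Next let $R$ be either of the resolvents $(L\pm i)^{-1}$, so that $[R,Y]=-R[L,Y]R$. The identity $(P+i)^{-1}Y=\bigl(Y+(P+i)^{-1}[Y,P]\bigr)(P+i)^{-1}$ shows that
\begin{equation}
\label{weight}
 \|\Lambda^{-1}Yu\|\le C\|\Lambda^{-1}u\|\qquad\text{for }Y=\tilde Q,\ R,\ \arctan L ,
\end{equation}
because in each case $Y$ and $[Y,P]$ are $O(1)$. Consider the bounded observable $E=\arctan(L)\,\sigma(P)$, for which
\begin{equation}
\label{DE}
 DE=(D\arctan L)\,\sigma(P)+\arctan(L)\,D\sigma(P).
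\end{equation}
Since $\sigma'(P)=\Lambda^{-3}$, it follows from (\ref{DgP}) and (\ref{weight}) that the expectation of the second term is $O(\|\Lambda^{-1}u\|^2+\tau)$.

For the first term we use (\ref{expansion}) with $N=3$:
\begin{equation}
\begin{split}
 D\arctan L&=R^*RP-R^*L(1+L^2)^{-1}R\,[P,L]+O(\tau)\\
 &=R^*\bigl(P+O(1)\bigr)R+O(\tau).
\end{split}
\end{equation}
The second line follows from $RP=(P-R[L,P])R$ and $[R,[P,L]]=O(\tau)$. Furthermore,
\begin{equation}
 R\,\sigma(P)=\bigl(\sigma(P)-R[L,\sigma(P)]\bigr)R .
\end{equation}
Here $[L,\sigma(P)]=O(1)$ by (\ref{expansion}) with $N=1$. Applying (\ref{expansion}) with $N=2$ to $x\sigma(x)$, whose derivative is bounded, we also get
\begin{equation}
 P[L,\sigma(P)]=[L,P\sigma(P)]-[L,P]\sigma(P)=O(1).
\end{equation}
Since $[P,R]=O(1)$, this implies $PR[L,\sigma(P)]=O(1)$. With $P\sigma(P)=\Lambda-\Lambda^{-1}$, the first term of (\ref{DE}) therefore equals $R^*(\Lambda+O(1))R+O(\tau)$. Altogether,
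\begin{equation}
\label{positive}
 \mathrm{Re}\,\langle u,DE\,u\rangle\ge\|\Lambda^{1/2}Ru\|^2-C\|Ru\|^2-C\|\Lambda^{-1}u\|^2-C\tau .
\end{equation}
The inequality $C\le\frac12\Lambda+4C^3\Lambda^{-2}$ and (\ref{weight}) give
\begin{equation}
 C\|Ru\|^2\le\tfrac12\|\Lambda^{1/2}Ru\|^2+C'\|\Lambda^{-1}u\|^2 .
\end{equation}
Integrating (\ref{positive}) and using (\ref{smooth1}), we obtain
\begin{equation}
\label{smooth2}
 \int_0^T\|\Lambda^{1/2}(L\pm i)^{-1}u_j\|^2\,ds\le C,\qquad j=1,2 .
\end{equation}

Finally, let $X=iL(1+L^2)^{-1}=\frac i2(R+R^*)$. The inner product is linear in its second argument, so that $\frac d{ds}\langle u_1,Xu_2\rangle=\langle u_1,(i[K_1,X]-iXL)u_2\rangle$. Since $-iXL=1-R^*R$ and $i[K_1,R]=-RPR$, this can be rewritten as
\begin{equation}
 \langle u_1,u_2\rangle=\frac d{ds}\langle u_1,Xu_2\rangle+\langle Ru_1,Ru_2\rangle
 +\frac i2\langle R^*u_1,PRu_2\rangle+\frac i2\langle Ru_1,PR^*u_2\rangle .
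\end{equation}
The first term has a bounded integral because $\|X\|\le1$. So do the other three, by the Cauchy--Schwarz inequality and (\ref{smooth2}), since $1\le\Lambda$ and $|P|\le\Lambda$. This proves (\ref{overlap}).

\end{document}
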